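\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\CB}{CB}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\otp}{ord}
\newcommand{\tocl}{\to_{cl}}
\newcommand{\ntocl}{\nrightarrow_{cl}}
\newcommand{\Rcl}{R^{cl}}

\begin{document}
\title[The full topological Erd\H{o}s--Milner theorem]{The full topological Erd\H{o}s--Milner theorem $\Rcl(\omega^{\omega^\alpha},2^\ell)\leq\omega^{\omega^{\alpha\cdot\ell}}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caicedo and Hilton proved a weak topological form of the Erd\H{o}s--Milner theorem. We prove the full form, and use it to find the closed ordinal Ramsey numbers $\Rcl(\omega^{\omega^m},n)=\omega^{\omega^{m\lceil\log_2 n\rceil}}$ for all natural $m\geq 4$ and $n\geq 2$.
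\end{abstract}

\maketitle

\section{introduction}
Call a set of ordinals a \emph{closed copy} of $\gamma$ if it has order type $\gamma$ and contains all of its limit points below its supremum. For ordinals $\theta,\gamma$ and a natural $n$, the relation $\theta\tocl(\gamma,n)^2$ says that every graph on $\theta$ has an independent closed copy of $\gamma$ or a clique of size $n$. The least such $\theta$ is the \emph{closed ordinal Ramsey number} $\Rcl(\gamma,n)$. Asking only for order type $\gamma$ gives the classical relation $\theta\to(\gamma,n)^2$. Asking for a homeomorphic copy gives the topological relation, which agrees with the closed one when $\gamma$ is a power of $\omega$ \cite[Section 2]{CH}.

Erd\H{o}s and Milner \cite{EM} proved $\omega^{1+\alpha\cdot\ell}\to(\omega^{1+\alpha},2^\ell)^2$ for countable $\alpha$, by an induction that doubles the size of the clique at each step. The main result of Caicedo and Hilton \cite[Theorem 10.2]{CH} is a topological version in which the clique grows by one vertex: for countable nonzero $\alpha,\beta$ and natural $k\geq2$,
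\begin{equation}\label{weak}
\omega^{\omega^\alpha}\tocl(\omega^\beta,k)^2\quad\Longrightarrow\quad\omega^{\omega^\alpha\cdot\beta}\tocl(\omega^\beta,k+1)^2.
\end{equation}
They call this the \emph{weak} topological Erd\H{o}s--Milner theorem, and it leaves open the full version, with $2k$ in place of $k+1$. It gives $\Rcl(\omega^{\omega^\alpha},n)\leq\omega^{\omega^{\alpha\cdot(n-1)}}$, which to our knowledge is the best general upper bound so far. In the other direction, Duman, G\"on\"ul, Kaya, Saxena and Tamer \cite[Theorem 2]{DGKST} recently showed that $\theta\nrightarrow(\beta,3)^2$ implies $\omega^\theta\ntocl(\omega^\beta,3)^2$.

We settle the problem. In \eqref{weak} one may replace $k+1$ by $2k$ whenever $\beta$ is a power of $\omega$. Consequently, for every countable $\alpha>0$ and natural $n\geq2$,
\begin{equation}\label{full}
\Rcl(\omega^{\omega^\alpha},n)\leq\omega^{\omega^{\alpha\cdot\lceil\log_2n\rceil}}.
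\end{equation}
For other $\beta$ the replacement can fail, but it becomes valid once the exponent $\omega^\alpha\cdot\beta$ is multiplied by a finite factor (Theorem \ref{main}). Equality holds in \eqref{full} for all finite $\alpha\geq4$ and all $n$, and for uncountably many $\alpha$ when $n\in\{3,4\}$ (Theorem \ref{values}). For instance, the earlier results place $\Rcl(\omega^{\omega^5},4)$ between $\omega^{\omega^9}$ and $\omega^{\omega^{15}}$, and its value is $\omega^{\omega^{10}}$. We make no claim of sharpness in the remaining cases.

The upper bound builds on the method by which Mermelstein \cite{Merm} computed $\Rcl(\omega^2,3)$. He views an ordinal below $\omega^\omega$ as a tree with finitely many levels, and records only the levels in which the neighbourhood of a vertex is large. The absence of cliques makes such levels scarce, and the independent set is built on the others. We carry this out with levels of transfinite thickness, each represented by an ultrafilter. This first lets us remove all edges between a point and the points close to it. Once these edges are gone, the doubling argument of Erd\H{o}s and Milner can be applied to the levels.

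The lower bound refines the colouring by Cantor--Bendixson rank used in \cite{DGKST}. By also telling apart points of equal rank we gain a factor of $\omega$, which is just what is needed for the classical counterexamples of Nosal \cite{Nosal} to meet \eqref{full}.

Classical partition relations for countable ordinals are surveyed in \cite{HL}. The topological theory goes back to Baumgartner \cite{Baum}, and ultrafilters were applied to closed Ramsey numbers in \cite{CH}. The level-by-level analysis originates in the canonical colourings of \cite{MermOrd}; for further uses of it see \cite{KS} and \cite{DGKST}.

\section{preliminaries}
All ordinals are countable. Sets of ordinals are regarded as subspaces of a sufficiently large countable ordinal $\Omega$, and ultrafilters are on $\Omega$. An ordinal is \emph{indecomposable} if it is a power of $\omega$, possibly $1$. The order type of $A$ is $\otp(A)$. For $x>0$, the last exponent in the Cantor normal form of $x$ is $\CB(x)$, and $\CB(0)=0$. In a graph, $N(x)$ is the set of vertices adjacent to $x$, and $N(F)=\bigcup_{x\in F}N(x)$.

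Let $A^{(\mu)}$ be the $\mu$-th Cantor--Bendixson derivative of the space $A$. The \emph{height} $\hgt(A)$ is the least $\mu$ with $A^{(\mu)}=\emptyset$, so $\hgt(\omega^\mu)=\mu$ for $\mu>0$. Derivatives are monotone in $A$ and commute with intersection with an open set, and $(A^{(\mu)})^{(\nu)}=A^{(\mu+\nu)}$. For $p>0$, say that $A$ has \emph{height at least $\mu$ near $p$} if $\hgt(A\cap(q,p))\geq\mu$ for all $q<p$. The following is standard.

\begin{fact}\label{heights}
Let $A$ be a set of ordinals and let $\mu>0$.
\begin{enumerate}
\item A point $p\in A$ lies in $A^{(\mu)}$ if and only if $A$ has height at least $\mu$ near $p$.
\item If $A$ has height at least $\mu$ near $p$, then $A$ contains a closed copy of $\omega^\mu$ with supremum $p$.
\item If $\mu$ is a limit and $\hgt(A)\geq\mu$, then $A$ has height at least $\mu$ near some $p$.
\item If $\mu$ is indecomposable, then a finite union of sets of height less than $\mu$ has height less than $\mu$.
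\end{enumerate}
\end{fact}

\begin{proof}
Both conditions in (1) say that $p$ is a limit point of $A^{(\nu)}$ for every $\nu<\mu$.

For (2), take $\nu_0\leq\nu_1\leq\dots$ with $\sup_i(\nu_i+1)=\mu$, and points $x_i\in A^{(\nu_i)}$ increasing to $p$. By induction, $A\cap(x_{i-1},x_i]$ contains a closed copy of $\omega^{\nu_i}+1$ ending in $x_i$ (when $\nu_i=0$, use $\{x_i\}$ instead). Take the union over $i\geq1$.

For (3), the points $\min A^{(\nu)}$, $\nu<\mu$, are strictly increasing; let $p$ be their supremum.

Item (4) is trivial for $\mu=1$. For indecomposable $\mu>1$, Baumgartner and Weiss \cite[Corollary 2.4]{Baum} showed that every colouring of the points of $\omega^\mu$ in finitely many colours is constant on a closed copy of $\omega^\mu$ (see also \cite[Section 3]{CH}). Combine this with (2) and (3).
\end{proof}

Let $\lambda$ be indecomposable and $p>0$. An ultrafilter is \emph{$\lambda$-large at $p$} if it contains $(q,p)$ for every $q<p$, and all its members have height at least $\lambda$. Such an ultrafilter is nonprincipal. Every set $A$ of height at least $\lambda$ near $p$ belongs to one. Indeed, by Fact \ref{heights}(4), the sets $(A\cap(q,p))\setminus B$ with $q<p$ and $\hgt(B)<\lambda$ have the finite intersection property.

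The next definition is our substitute for the levels of a tree and their product filters in \cite{Merm}. A \emph{type} is a finite sequence $\tau=(\lambda_1,\dots,\lambda_n)$ of indecomposable ordinals, and $\|\tau\|=\lambda_1+\dots+\lambda_n$.

\begin{definition}
We define \emph{towers} and their \emph{levels} by recursion on the length of the type. At each point there is one tower of empty type, and it has no levels. For $n>0$, a tower $T$ of type $(\lambda_1,\dots,\lambda_n)$ at $p$ consists of
\begin{itemize}
\item an ultrafilter $T^n$ which is $\lambda_n$-large at $p$, and a set $D_T\in T^n$;
\item for each $x\in D_T$, a tower $T_x$ of type $(\lambda_1,\dots,\lambda_{n-1})$ at $x$.
\end{itemize}
The levels of $T$ are the ultrafilters $T^1,\dots,T^n$, where for $i<n$
\[
A\in T^i\iff\{x\in D_T : A\in T_x^i\}\in T^n.
\]
A tower \emph{avoids} a set $B$ if $B$ belongs to none of its levels.
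\end{definition}

By induction on $n$, the level $T^i$ is $\lambda_i$-large at $p$. The sets avoided by a tower are closed under finite unions.

\begin{lemma}\label{manylevels}
Let $T$ be a tower of type $(\lambda_1,\dots,\lambda_n)$ at $p$. If $A$ belongs to $T^{i_1},\dots,T^{i_t}$, where $t\geq1$ and $i_1<\dots<i_t$, then $A$ has height at least $\lambda_{i_1}+\dots+\lambda_{i_t}$ near $p$.
\end{lemma}

\begin{proof}
We use induction on $n$. Since $A\cap(q,p)$ belongs to the same levels as $A$, it is enough to bound $\hgt(A)$. The case $t=1$ is clear. If $i_t<n$, then for some $x$ the set $A$ belongs to $T_x^{i_1},\dots,T_x^{i_t}$, and the induction hypothesis applies.

Suppose $t>1$ and $i_t=n$, and let $\mu=\lambda_{i_1}+\dots+\lambda_{i_{t-1}}$. The set
\[
S=\{x\in A\cap D_T : A\in T_x^{i_s}\text{ for all }s<t\}
\]
is in $T^n$, so $\hgt(S)\geq\lambda_n$. By the induction hypothesis and Fact \ref{heights}(1), $S\subseteq A^{(\mu)}$. Hence $\hgt(A)\geq\mu+\lambda_n$.
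\end{proof}

\begin{lemma}\label{graft}
Let $\tau,\sigma$ be types, and for every $y\in S$ let $T_y$ be a tower of type $\tau$ at $y$. Then at each $x\in S^{(\|\sigma\|)}$ there is a tower of type $\tau^\frown\sigma$ which avoids every set that is disjoint from $S$ and is avoided by all the $T_y$.
\end{lemma}

\begin{proof}
If $\sigma$ is empty, take $T_x$. Otherwise write $\sigma=\sigma_0{}^\frown(\lambda)$ and $D=S^{(\|\sigma_0\|)}$. By induction, there is a suitable tower of type $\tau^\frown\sigma_0$ at each point of $D$. Since $x\in D^{(\lambda)}$, some ultrafilter containing $D$ is $\lambda$-large at $x$. Together these form the required tower.
\end{proof}

Taking $\tau$ empty, we see that at each $x\in S^{(\|\sigma\|)}$ there is a tower of type $\sigma$ whose levels all contain $S$.

\medskip
For $\lambda>0$ we arrange $(0,\omega^\lambda]$ as a tree, attaching to each node $z$ an interval $I_z$ with maximum $z$. The root is $\omega^\lambda$, with interval $(0,\omega^\lambda]$. Suppose $I_z=(q,q+\omega^\mu]$, so that $\mu=\CB(z)$. If $\mu=0$, then $z$ is a leaf. Otherwise fix $\nu_0\leq\nu_1\leq\dots$ with $\sup_i(\nu_i+1)=\mu$, and put $q_0=q$ and $q_{i+1}=q_i+\omega^{\nu_i}$. The children of $z$ are the points $q_{i+1}$, with intervals $(q_i,q_{i+1}]$.

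These intervals partition $I_z\setminus\{z\}$, and $\CB$ decreases from parent to child. So every point of $(0,\omega^\lambda]$ is a node and has finitely many ancestors. The leaves are the successor ordinals, and $I_z$ consists of $z$ and its descendants. We need one simple stabilization lemma for this tree; results of this kind for well-founded trees are studied in \cite{CD}.

\begin{lemma}\label{nodeleaf}
Let $\lambda$ be indecomposable. Suppose that one of finitely many colours $c(z,y)$ is given to each pair of a non-leaf $z\in(0,\omega^\lambda]$ and a leaf $y\in I_z$. Then there are a set $Z$ of non-leaves, a set $Y$ of leaves and a colour $C$ such that
\begin{enumerate}
\item $\hgt(Z)\geq\lambda$, and every point of $Z$ is a limit point of $Y$;
\item $c(z,y)=C$ whenever $z\in Z$ and $y\in Y\cap I_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each non-leaf, fix a nonprincipal ultrafilter containing the set of its children. Extend $c(z,\cdot)$ to all of $I_z$ by recursion on $\CB$, giving each non-leaf the colour of almost all of its children. Let $X$ be the set of nodes $x$ such that $c(z,x)=c(z,z)$ for every non-leaf $z$ with $x\in I_z$.

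The root is in $X$. As a node has finitely many ancestors, almost all children of a non-leaf in $X$ are in $X$. By induction on $\CB$, every $x\in X$ lies in $X^{(\CB(x))}$, and every non-leaf in $X$ is a limit point of the set $Y$ of leaves in $X$. In particular $X\setminus Y=X^{(1)}$ has height at least $\lambda$. By Fact \ref{heights}(4), the map $z\mapsto c(z,z)$ is constant on some $Z\subseteq X\setminus Y$ of height at least $\lambda$.
\end{proof}

\section{Upper bound}

Given a graph on a set of ordinals, call a set of vertices $A$ \emph{locally independent} if no $x\in A$ is a limit point of $N(x)\cap A$. This property and the height of $A$ depend only on the space $A$ and the graph induced on it. For natural $n,r\geq1$ define
\[
h(1,r)=r,\qquad h(n,1)=1,\qquad h(n,r)=h(n-1,r)+h(n,r-1)+2\quad(n,r\geq2).
\]

\begin{lemma}\label{local}
Let $\lambda$ be indecomposable and let $n,r\geq1$. Let $G$ be a graph on $A$ with no clique of size $n+1$, where $\hgt(A)\geq\lambda\cdot h(n,r)$. Then $A$ has a locally independent subset of height at least $\lambda\cdot r$.
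\end{lemma}

\begin{proof}
The proof is by induction on $\lambda$ and, for fixed $\lambda$, on $n+r$. If $n=1$, then $A$ itself is independent.

Consider $r=1$. If $\lambda=1$, any singleton will do. Otherwise $A$ has height at least $\lambda$ near some $p$. Write $\lambda=\sup_{i\geq1}\lambda_i\cdot r_i$, with $\lambda_i<\lambda$ indecomposable and $r_i\geq1$ natural. Since $\lambda_i\cdot h(n,r_i)<\lambda$, there are $x_0<x_1<\dots<p$ such that $A\cap(x_{i-1},x_i]$ has height at least $\lambda_i\cdot h(n,r_i)$. By induction, this set has a locally independent subset $B_i$ of height at least $\lambda_i\cdot r_i$. The intervals $(x_{i-1},x_i]$ are open and disjoint, so $\bigcup_iB_i$ is locally independent. Its height is at least $\lambda$.

Now let $n,r\geq2$. Put $H=h(n-1,r)+h(n,r-1)$ and $\kappa=\omega^{\lambda\cdot H}$. As $\hgt(A)>\lambda\cdot(H+1)$, Fact \ref{heights} gives a closed copy of $\kappa\cdot\omega^\lambda+1$ in $A$. We may therefore assume $A=\kappa\cdot\omega^\lambda+1$. The map $z\mapsto\bar z=\kappa\cdot z$ embeds the space $(0,\omega^\lambda]$ into $A$.

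For a leaf $y=y_0+1$, let $J_y$ be the open interval $(\kappa\cdot y_0,\bar y)$. Since $\bar y\in A^{(\lambda\cdot H)}$, there is a tower $T[y]$ at $\bar y$ of type $(\lambda,\dots,\lambda)$ with $H$ levels. All of these levels contain $J_y$. For a non-leaf $z$ and a leaf $y\in I_z$, let
\[
c(z,y)=\{i\in\{1,\dots,H\} : N(\bar z)\in T[y]^i\}.
\]
Suppose some $c(z,y)$ has at least $h(n-1,r)$ elements. Then $\hgt(N(\bar z))\geq\lambda\cdot h(n-1,r)$, by Lemma \ref{manylevels}. As $N(\bar z)$ has no clique of size $n$, the induction hypothesis finishes the proof. So assume that every $c(z,y)$ has fewer than $h(n-1,r)$ elements.

Take $Z,Y,C$ from Lemma \ref{nodeleaf}. By the case $r=1$, we may shrink $Z$ so that $\bar Z=\{\bar z : z\in Z\}$ is locally independent and still has height at least $\lambda$. For $y\in Y$, let
\[
A_y=J_y\setminus\bigcup\{N(\bar z) : z\in Z,\ y\in I_z\}.
\]
This union has finitely many terms, so $A_y\in T[y]^i$ for every $i\notin C$. There are at least $h(n,r-1)$ such $i$. By Lemma \ref{manylevels} and the induction hypothesis, $A_y$ has a locally independent subset $B_y$ of height at least $\lambda\cdot(r-1)$. We check that
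\[
B=\bar Z\cup\bigcup_{y\in Y}B_y
\]
is as required.

Local independence holds at the points of $B_y$, because $J_y$ is open and $B\cap J_y=B_y$. Let $z\in Z$, with $I_z=(q,z]$. The open set $(\kappa\cdot q,\bar z]$ meets $B_y$ only if $y\in I_z$, and in that case $B_y\cap N(\bar z)=\emptyset$. Since $\bar Z$ is locally independent, $\bar z$ is not a limit point of $N(\bar z)\cap B$.

Finally, each $z\in Z$ is a limit point of $Y$, so $B$ has height at least $\lambda\cdot(r-1)$ near $\bar z$. Thus $\bar Z\subseteq B^{(\lambda\cdot(r-1))}$, and $\hgt(B)\geq\lambda\cdot(r-1)+\lambda=\lambda\cdot r$.
\end{proof}

Note that no height is lost in Lemma \ref{local} when $r=1$. We turn to the doubling step.

\begin{lemma}\label{doubling}
Let $\delta$ be indecomposable, $\beta>0$ and $k\geq1$. Let $G$ be a graph on $A$ with no clique of size $2k$, such that
\begin{enumerate}[(i)]
\item $A$ is locally independent;
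\item every subset of $A$ of height at least $\delta$ contains a clique of size $k$;
\item $A$ has height at least $\delta\cdot\beta$ near some $p$.
\end{enumerate}
Then $G$ has an independent closed copy of $\omega^\beta$.
\end{lemma}

\begin{proof}
We may assume that all points of $A$ are below $p$. The first claim is the counting argument of \cite{EM}.

\medskip
\noindent\textbf{Claim 1.} If every member of an ultrafilter $V$ has height at least $\delta$, then $\{x\in A : N(x)\in V\}$ has height less than $\delta$.

\begin{proof}[Proof of Claim 1]
Otherwise this set contains a clique $K$ of size $k$. The set $\bigcap_{x\in K}N(x)$ is in $V$, so it too contains a clique of size $k$. The union of the two is a clique of size $2k$.
\end{proof}

Say that a tower of type $(\delta\cdot\omega^{\xi_1},\dots,\delta\cdot\omega^{\xi_n})$ has \emph{weight} $\omega^{\xi_1}+\dots+\omega^{\xi_n}$; for the empty type the weight is $0$. Claim 1 applies to every level of such a tower. For $F\subseteq A$, write $B_F=N(F)\cup(\Omega\setminus A)$. An \emph{approximation} consists of a finite independent set $F\subseteq A$ and, for each $w\in F\cup\{p\}$, a tower $T[w]$ at $w$ which has some weight $\nu_w$ and avoids $B_F$.

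By (iii), $p\in(A\cup\{p\})^{(\delta\cdot\beta)}$. Writing $\beta$ as a sum of indecomposables, Lemma \ref{graft} gives a tower of weight $\beta$ at $p$ whose levels contain $A\cup\{p\}$, and hence $A$. So there is an approximation with $F=\emptyset$ and $\nu_p=\beta$.

\medskip
\noindent\textbf{Claim 2.} Given an approximation, let $w\in F\cup\{p\}$, $q<w$ and $\nu<\nu_w$. Then the approximation can be extended, keeping its towers, by a new point $x\in(q,w)$ with $\nu_x\geq\nu$.

\begin{proof}[Proof of Claim 2]
Let $T=T[w]$. As $\nu_w>0$, its type has the form $\tau^\frown(\delta\cdot\omega^\xi)$. Let $U$ be the last level of $T$. The towers $T_y$, $y\in D_T$, have a common weight $\mu$, and $\nu_w=\mu+\omega^\xi$. Let $S$ be the set of $y\in D_T\cap A\cap(q,w)$ such that
\begin{enumerate}[(a)]
\item $y\notin F\cup B_F$;
\item $T_y$ avoids $B_F$;
\item $T[v]$ avoids $N(y)$ for every $v\in F\cup\{p\}$.
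\end{enumerate}
Since $T$ avoids $B_F$ and $U$ is nonprincipal, $U$-almost every $y$ lies in $A$ and satisfies (a) and (b). The towers $T[v]$ have finitely many levels altogether, so by Claim 1, $U$-almost every $y$ satisfies (c). Hence $S\in U$, and $\hgt(S)\geq\delta\cdot\omega^\xi$.

Choose $\eta<\omega^\xi$ with $\mu+\eta\geq\nu$, and choose $x\in S^{(\delta\cdot\eta)}$. By (a), (b) and Lemma \ref{graft}, there is a tower $T[x]$ at $x$ of weight $\mu+\eta$ which avoids $B_F$. Its levels contain every interval $(q',x)$ with $q'<x$, so by (i) it also avoids $N(x)$. The old towers avoid $N(x)$ by (c), and $F\cup\{x\}$ is independent by (a).
\end{proof}

Each point $w$ gives rise to countably many triples $(w,q,\nu)$. We can therefore apply Claim 2 repeatedly, in $\omega$ steps, so that every triple arising along the way is eventually treated. The union $X$ of the sets $F$ is independent. For every $w\in X\cup\{p\}$ and $\nu<\nu_w$, the point $w$ is a limit of points $x\in X$ with $\nu_x\geq\nu$.

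By induction on $\nu$ and Fact \ref{heights}(1), every $x\in X$ with $\nu_x\geq\nu$ lies in $X^{(\nu)}$. As $\nu_p=\beta$, the set $X$ has height at least $\beta$ near $p$. By Fact \ref{heights}(2), it contains a closed copy of $\omega^\beta$.
\end{proof}

\begin{prop}\label{step}
Let $\alpha,\beta>0$ and $k\geq2$, and suppose $\omega^{\omega^\alpha}\tocl(\omega^\beta,k)^2$. Then there is a natural $t\geq1$ such that
\[
\omega^{\omega^\alpha\cdot\beta\cdot t}\tocl(\omega^\beta,2k)^2.
\]
If $\beta$ is indecomposable, one can take $t=1$.
\end{prop}

\begin{proof}
Choose $\xi$ and a natural $r$ with $\omega^\xi\leq\beta\leq\omega^\xi\cdot r$, taking $r=1$ if $\beta$ is indecomposable. Put $\delta=\omega^\alpha$, $\lambda=\delta\cdot\omega^\xi$ and $t=h(2k-1,r)$.

Suppose that a graph on $\omega^{\delta\cdot\beta\cdot t}$ has neither a clique of size $2k$ nor an independent closed copy of $\omega^\beta$. As $\delta$ is a limit, every set of vertices of height at least $\delta$ contains a closed copy of $\omega^\delta$. By hypothesis, it then contains a clique of size $k$.

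Since $\delta\cdot\beta\cdot t\geq\lambda\cdot t$, Lemma \ref{local} gives a locally independent set $A$ with $\hgt(A)\geq\lambda\cdot r\geq\delta\cdot\beta$. The ordinal $\delta\cdot\beta$ is a limit, so $A$ has height at least $\delta\cdot\beta$ near some point. Now Lemma \ref{doubling} yields a contradiction.
\end{proof}

\begin{corollary}\label{upper}
$\Rcl(\omega^{\omega^\alpha},2^\ell)\leq\omega^{\omega^{\alpha\cdot\ell}}$ for all $\alpha>0$ and natural $\ell\geq1$.
\end{corollary}

\begin{proof}
The case $\ell=1$ is trivial. To pass from $\ell$ to $\ell+1$, use Proposition \ref{step} with $\alpha\cdot\ell$, $\omega^\alpha$, $2^\ell$ in the roles of $\alpha$, $\beta$, $k$.
\end{proof}

\section{Lower bound}

\begin{notation}
Given $\theta>0$, fix a bijection $e:\omega^\theta\to\omega$ with $e(0)=0$. Define an injection $\varphi:\omega^\theta\to\omega\cdot\theta$ by
\[
\varphi(x)=\omega\cdot\CB(x)+e(x).
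\]
\end{notation}

\begin{lemma}\label{image}
Let $X\subseteq\omega^\theta$. If $X^{(\nu)}$ is nonempty, then $\otp(\varphi[X])>\omega\cdot\nu$. If $X^{(\nu)}$ is infinite, then $\otp(\varphi[X])\geq\omega\cdot(\nu+1)$.
\end{lemma}

\begin{proof}
For $x\in X$, let $\pi(x)$ be the order type of the part of $\varphi[X]$ below $\varphi(x)$. Then $\pi$ is a bijection from $X$ to $\otp(\varphi[X])$. Both statements follow if we show that $\pi(x)\geq\omega\cdot\nu$ for all $x\in X^{(\nu)}$, which we do by induction on $\nu$.

Let $\mu<\nu$. Then $x$ is a limit point of $X^{(\mu)}$, and all sufficiently large $y<x$ have $\CB(y)<\CB(x)$. So infinitely many $y\in X^{(\mu)}$ satisfy $\varphi(y)<\varphi(x)$, and for these $\omega\cdot\mu\leq\pi(y)<\pi(x)$. Thus $\pi(x)\geq\omega\cdot(\mu+1)$ for every $\mu<\nu$, as needed.
\end{proof}

\begin{prop}\label{transfer}
For $\theta,\beta>0$, if $\omega^\theta\tocl(\omega^\beta,n)^2$, then $\omega\cdot\theta\to(\omega\cdot\beta,n)^2$.
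\end{prop}

\begin{proof}
Pull a graph on $\omega\cdot\theta$ back to $\omega^\theta$ along $\varphi$. The map $\varphi$ takes cliques to cliques of the same size, and independent sets to independent sets. If $X$ is a closed copy of $\omega^\beta$, then $X^{(\nu)}$ is infinite for all $\nu<\beta$, so $\otp(\varphi[X])\geq\omega\cdot\beta$ by Lemma \ref{image}.
\end{proof}

In particular, Corollary \ref{upper} implies the classical relation $\omega^{1+\alpha\cdot\ell}\to(\omega^{1+\alpha},2^\ell)^2$ with no loss in the exponents. So we can draw on cases in which that relation is sharp.

\begin{fact}[Nosal, \cite{Nosal}; see also \cite{HL}]\label{nosal}
For natural $m\geq4$ and $\ell\geq1$,
\[
\omega^{m+m\ell}\nrightarrow(\omega^{1+m},2^\ell+1)^2.
\]
\end{fact}

\begin{corollary}\label{lower}
$\Rcl(\omega^{\omega^m},2^\ell+1)\geq\omega^{\omega^{m(\ell+1)}}$ for natural $m\geq4$ and $\ell\geq1$.
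\end{corollary}

\begin{proof}
Put $s=m(\ell+1)$ and let $j\geq1$ be natural. Place $j$ copies of a graph witnessing Fact \ref{nosal} one after another, with no edges between them. A set of order type $\omega^{1+m}$ meets one of the copies in order type $\omega^{1+m}$, so $\omega^s\cdot j\nrightarrow(\omega^{1+m},2^\ell+1)^2$. By Proposition \ref{transfer},
\[
\omega^{\omega^{s-1}\cdot j}\ntocl(\omega^{\omega^m},2^\ell+1)^2.
\]
The ordinals on the left are cofinal in $\omega^{\omega^s}$.
\end{proof}

For infinite exponents we use a second classical result. From here on, let $\gamma=\omega^{\omega^\zeta}$, where the coefficients in the Cantor normal form of $\zeta$ add up to at least $4$. For example, $\zeta=4$ will do. The ordinals below $\gamma$ are closed under sums and products, and $\omega\cdot\gamma=\gamma$.

\begin{fact}[{Schipperus, \cite[Theorem 29(3)]{Sch}}]\label{schipperus}
$\gamma\nrightarrow(\gamma,3)^2$.
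\end{fact}

\begin{lemma}\label{square}
For every $\theta<\gamma^2$ we have $\theta\nrightarrow(\gamma,3)^2$. Moreover, $\gamma^2\nrightarrow(\gamma+1,3)^2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ witness Fact \ref{schipperus}, and take $\eta<\gamma$ with $\theta\leq\gamma\cdot\eta$. For $i,j<\eta$ and $x,y<\gamma$, join $\gamma\cdot i+x$ to $\gamma\cdot j+y$ when $x$ and $y$ are adjacent in $\Gamma$. This graph is triangle-free. The remainders $x$ of the points of an independent set form an independent set of $\Gamma$, of some order type $\rho<\gamma$. The independent set itself then has order type at most $\rho\cdot\eta<\gamma$.

For the second statement, cut $\gamma^2$ into an $\omega$-sequence of consecutive bounded intervals. Put such a graph on each, with no edges between different intervals. Every proper initial segment of an independent set has order type less than $\gamma$.
\end{proof}

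We can now show that the factor $t$ in Proposition \ref{step} is sometimes needed. As in the lower bound of \cite{Merm}, the graph combines edges between a point and nearby points with edges of another kind.

\begin{prop}\label{counter}
Let $\omega^\alpha=\gamma\cdot\omega$ and $\beta=\gamma+1$. Then $\omega^{\omega^\alpha}\tocl(\omega^\beta,2)^2$, but $\omega^{\omega^\alpha\cdot\beta}\ntocl(\omega^\beta,4)^2$.
\end{prop}

\begin{proof}
The positive relation holds because $\beta\leq\omega^\alpha$. Let $\theta=\omega^\alpha\cdot\beta=\gamma^2+\gamma\cdot\omega$. Call $x<\omega^\theta$ \emph{low} if $\CB(x)<\gamma^2$, and \emph{high} otherwise. The map $\varphi$ sends low points into $\gamma^2$ and high points into $[\gamma^2,\theta)$, an interval of order type $\gamma\cdot\omega$. By Lemma \ref{square}, there are triangle-free graphs $\Gamma_0$ on $\gamma^2$ and $\Gamma_1$ on $[\gamma^2,\theta)$ with no independent set of order type $\gamma+1$ and $\gamma$, respectively.

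For $0<y<\omega^\theta$ let $O_y=(y^*,y]$, where $y^*$ is the largest $x<y$ with $e(x)<e(y)$. If $q\in O_y$, then $e(y)\leq e(q)$. So each $q$ lies in only finitely many of the intervals $O_y$. Let $G$ be the graph on $\omega^\theta$ with the following edges:
\begin{itemize}
\item low points $x,x'$ are joined if $\varphi(x),\varphi(x')$ are adjacent in $\Gamma_0$;
\item high points $y,y'$ are joined if $\varphi(y),\varphi(y')$ are adjacent in $\Gamma_1$ and $O_y\cap O_{y'}=\emptyset$;
\item a low point $x$ and a high point $y$ are joined if $x\in O_y$.
\end{itemize}
A clique of size $4$ would consist of two low points and two high points. But adjacent high points have no common low neighbour, so there is no such clique.

Suppose $X$ is an independent closed copy of $\omega^{\gamma+1}$, and take $p\in X^{(\gamma)}$. If $p$ is low, then some interval $(q,p]$ consists of low points. The set $\varphi[X\cap(q,p]]$ is independent in $\Gamma_0$, and by Lemma \ref{image} its order type exceeds $\gamma$. This is impossible. So $p$ is high, and by independence all points of $X\cap O_p$ are high.

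Let $\rho_0,\rho_1,\dots$ be cofinal in $\gamma$. We choose $p^*=q_0<q_1<\dots<p$ and sets $X_i\subseteq X$ such that
\begin{enumerate}
\item $O_y\subseteq(q_i,q_{i+1}]$ for all $y\in X_i$;
\item $\varphi[X_i]$ is independent in $\Gamma_1$ and has order type $\rho_i$.
\end{enumerate}
Given $q_i$, take $q\in(q_i,p)$ above the finitely many $y<p$ with $q_i\in O_y$. Take $0<\nu<\omega^\zeta$ with $\rho_i\leq\omega^{1+\nu}$. Then $\mu=\omega^{1+\nu\cdot2}$ is less than $\gamma$, and $\mu\to(\rho_i,3)^2$ by the classical Erd\H{o}s--Milner theorem. Choose $q_{i+1}\in X^{(\mu)}\cap(q,p)$. By Lemma \ref{image}, the set $\varphi[X\cap(q,q_{i+1}]]$ has order type at least $\mu$. Since $\Gamma_1$ is triangle-free, some $X_i\subseteq X\cap(q,q_{i+1}]$ satisfies (2). It satisfies (1) by the choice of $q$.

If $y,y'$ come from different sets $X_i$, then they are not adjacent in $G$ although $O_y\cap O_{y'}=\emptyset$. Hence $\varphi(y),\varphi(y')$ are not adjacent in $\Gamma_1$. So $\bigcup_i\varphi[X_i]$ is independent in $\Gamma_1$ and has order type at least $\gamma$, a contradiction.
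\end{proof}

\begin{theorem}\label{main}
Let $\alpha,\beta$ be countable nonzero ordinals, let $k\geq2$ be natural, and suppose $\omega^{\omega^\alpha}\tocl(\omega^\beta,k)^2$. If $\beta$ is indecomposable, then
\[
\omega^{\omega^\alpha\cdot\beta}\tocl(\omega^\beta,2k)^2.
\]
For decomposable $\beta$ this conclusion can fail, but $\Rcl(\omega^\beta,2k)<\omega^{\omega^\alpha\cdot\beta\cdot\omega}$ always holds.
\end{theorem}

\begin{proof}
The positive statements are Proposition \ref{step}, and the failure is Proposition \ref{counter}.
\end{proof}

\begin{theorem}\label{values}
For all natural $m\geq4$ and $n\geq2$,
\[
\Rcl(\omega^{\omega^m},n)=\omega^{\omega^{m\lceil\log_2n\rceil}}.
\]
For every $\gamma$ as in Fact \ref{schipperus}, $\Rcl(\omega^\gamma,3)=\Rcl(\omega^\gamma,4)=\omega^{\gamma^2}$.
\end{theorem}

\begin{proof}
All the upper bounds come from Corollary \ref{upper}. In the first statement, the lower bound is trivial for $n=2$, and for $n\geq3$ it follows from Corollary \ref{lower} with $\ell=\lceil\log_2n\rceil-1$. In the second, if $0<\theta<\gamma^2$, then $\omega\cdot\theta<\gamma^2$. So Lemma \ref{square} and Proposition \ref{transfer} give $\omega^\theta\ntocl(\omega^\gamma,3)^2$, and these ordinals $\omega^\theta$ are cofinal in $\omega^{\gamma^2}$.
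\end{proof}

\end{document}
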